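\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\um}{\mathbf{m}}
\newcommand{\un}{\mathbf{n}}
\newcommand{\et}{\quad\text{and}\quad}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\baselineskip=16pt

\title[Hermite's approximations and their dual basis]
{Hermite's approximations over the adeles\\ and their dual basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Roy's theorem on the near optimality, over
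the adeles, of Hermite's approximations to exponentials of algebraic
numbers. It consists in bounding, at each place, the coordinates of a
point in the basis formed by these approximations. The coordinates
are sums of residues which, at the Archimedean places, are estimated
by one application of Green's formula. The resulting bounds are
sharper than the original ones.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

Hermite's proof of the transcendence of $e$ rests on an explicit
construction \cite{He1873}. If a polynomial $f$ vanishes to high order
at distinct points $\alpha_1,\dots,\alpha_s$, then the values at these
points of $P=f+f'+f''+\cdots$ are nearly proportional to
$e^{\alpha_1},\dots,e^{\alpha_s}$. When the $\alpha_i$ lie in a number
field $K$, this can be read at every Archimedean place of $K$. It also
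has a counterpart at each place $v$ above a prime $p$, for the pairs
$i,j$ such that $|\alpha_j-\alpha_i|_v<p^{-1/(p-1)}$, since the series
for $e^{\alpha_j-\alpha_i}$ then converges.

Roy \cite{Ro2019} discovered that, once all places are considered
together, this construction can hardly be improved. He gathers the
local inequalities satisfied by $s$ contiguous approximations into an
adelic convex body. His main theorem says that each component of that
body has, up to a power of $N=\deg f$, the least volume allowed by the
determinant of these $s$ points.

The difficulty is to bound the volumes from above. At an Archimedean
place, Roy joins the roots of a polynomial by paths of steepest
descent through its critical points. He bounds their lengths by the
Cauchy--Crofton formula, proves with the Jordan curve theorem that they
form a tree, and computes the product of the critical values as a
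semi-resultant. At an ultrametric place, he builds a rooted forest on
the $\alpha_i$. In both cases the outcome is compared with Mahler's
evaluation of the determinant. The later note \cite{Ro2020} shortens
the construction of the tree by means of the maximum modulus principle.
It also removes a factor $N$ from the length of a path when this path
ends on the boundary of the convex hull of the roots. We know of no
other proof of the theorem.

The proof below uses no paths of descent, critical points or graphs,
and it does not need the value of the determinant. We write a point of
the convex body in the basis formed by the $s$ approximations and we
show that its coordinates are $O(N)$. This describes the shape of the
body as well as its volume. It lowers the Archimedean loss from
$N^{2s-2}$ to $N^{s-1}$ for every configuration of the $\alpha_i$, and
it gives a better bound for the first minimum without the adelic
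geometry of numbers.

The individual tools are classical. The formula for the coordinates is
an instance of Mahler's duality between the two types of
Hermite--Pad\'e approximants \cite{Ma1932,Ma1968}. The extension of
Lipschitz functions that we use is McShane's \cite{Mc1934}. Passing from
curves to area integrals is the principle of the length--area method;
Fryntov and Nazarov \cite{FN2008}, for example, treat lemniscates in
this way through Green's formula. Finally, the verification that the
approximations belong to the convex body is a condensed form of Roy's.
All of these are proved here in the form needed.

Throughout, $\bN=\{0,1,2,\dots\}$ and $\bN_+=\{1,2,\dots\}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the main result}
\label{sec:result}

We keep the notation of \cite{Ro2019}. Fix a number field $K$ of degree
$d$. For a place $v$ of $K$, let $K_v$ be the completion, $d_v$ the
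local degree, and $|\ |_v$ the absolute value that extends the ordinary
or the $p$-adic one on $\bQ$. If $v\mid\infty$, we view $K_v$ inside
$\bC$ and take for $\mu_v$ the Lebesgue measure on $K_v$. Otherwise,
$\mu_v$ is the Haar measure giving mass $1$ to the ring of integers
$\cO_v$ of $K_v$. The product measure on $K_v^s$ is also called
$\mu_v$. A linear automorphism $T$ of $K_v^s$ multiplies it by
$|\det T|_v^{d_v}$.

\subsection{Hermite's approximations}
\label{subsec:Hermite}
Fix $s\ge1$ distinct elements $\alpha_1,\dots,\alpha_s$ of $K$. For
$\um=(m_1,\dots,m_s)\in\bN^s$, put
\[
 f_\um(z)=\prod_{i=1}^s(z-\alpha_i)^{m_i},\quad
 P_\um=\sum_{r\ge0}f_\um^{(r)},\quad
 a_\um=\big(P_\um(\alpha_1),\dots,P_\um(\alpha_s)\big)\in K^s.
\]
Fix also $\un=(n_1,\dots,n_s)\in\bN_+^s$, let $\ue_1,\dots,\ue_s$ be
the standard basis of $\bZ^s$, and set
\[
 N=n_1+\cdots+n_s,\qquad f=f_\un,\qquad
 \Delta_\un=\det(a_{\un-\ue_1},\dots,a_{\un-\ue_s}).
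\]
Mahler showed that $\Delta_\un=\prod_i\big((n_i-1)!\prod_{k\ne i}
(\alpha_i-\alpha_k)^{n_k}\big)$ (see \cite[Theorem 2.2]{Ro2019}), but
we make no use of this.

Let $v\mid\infty$ and let $R_v=\max_{i,j}|\alpha_i-\alpha_j|_v$. Since
$P_\um-P_\um'=f_\um$, we have
\begin{equation}
\label{eq:diff}
 \big(P_\um(z)e^{-z}\big)'=-f_\um(z)e^{-z}.
\end{equation}
For $\um=\un-\ue_\ell$, integration gives
\begin{gather}
\label{eq:int1}
 |P_\um(\alpha_i)|_v
 =\Big|\int_0^\infty f_\um(\alpha_i+t)e^{-t}dt\Big|
 \le\int_0^\infty(t+R_v)^{N-1}e^{-t}dt\le e^{R_v}(N-1)!\,,\\
\label{eq:int2}
 P_\um(\alpha_i)e^{\alpha_j-\alpha_i}-P_\um(\alpha_j)
 =\int_{\alpha_i}^{\alpha_j}f_\um(z)e^{\alpha_j-z}dz.
\end{gather}

\subsection{Roy's theorem}
\label{subsec:Roy}
Let $E$ consist of the Archimedean places of $K$ and of the places $v$
at which $|\alpha_i-\alpha_j|_v\ne1$ for some $i\ne j$. Roy's adelic
convex body is the product $\cC_\un=\prod_v\cC_{\un,v}$, where
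$\cC_{\un,v}$ is cut out of $K_v^s$ by the following conditions on
$x=(x_1,\dots,x_s)$.
\begin{itemize}
\item[(i)] For $v\mid\infty$, and for all $i\ne j$ in the second
condition,
\[
 |x_i|_v\le e^{R_v}(N-1)!\,,\qquad
 |x_ie^{\alpha_j-\alpha_i}-x_j|_v\le\max_{1\le k\le s}
 \Big|\int_{\alpha_i}^{\alpha_j}f_{\un-\ue_k}(z)e^{\alpha_j-z}dz\Big|.
\]
\item[(ii)] For $v\in E$ above a prime $p$, with $\delta=p^{-1/(p-1)}$,
\begin{align*}
 |x_i|_v&\le p^3N\prod_{k=1}^s
   \max\{|\alpha_i-\alpha_k|_v,\delta\}^{n_k},\\
 |x_ie^{\alpha_j-\alpha_i}-x_j|_v&\le p^3N\prod_{k=1}^s
   \max\{|\alpha_i-\alpha_k|_v,|\alpha_j-\alpha_k|_v\}^{n_k},
\end{align*}
the latter being required whenever $0<|\alpha_i-\alpha_j|_v<\delta$.
\smallskip
\item[(iii)] For $v\notin E$, simply $|x_i|_v\le|(n_i-1)!|_v$.
\end{itemize}
The conditions on $|x_i|_v$ are imposed for every $i=1,\dots,s$. The
result to be proved is \cite[Theorem 2.3]{Ro2019}.

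\begin{theorem}[Roy]
\label{thm:Roy}
The points $a_{\un-\ue_1},\dots,a_{\un-\ue_s}$ belong to $\cC_\un$, and
the components of $\cC_\un$ satisfy
\begin{itemize}
\item[(i)] $(s!)^{-1}|\Delta_\un|_v\le\mu_v(\cC_{\un,v})^{1/d_v}
 \le c_vN^{2s-2}|\Delta_\un|_v$ if $v\mid\infty$, where $c_v>0$ depends
 only on $v$ and $\alpha_1,\dots,\alpha_s$;
\smallskip
\item[(ii)] $|\Delta_\un|_v\le\mu_v(\cC_{\un,v})^{1/d_v}
 \le(p^3N)^s|\Delta_\un|_v$ if $v\in E$ lies above a prime $p$;
\smallskip
\item[(iii)] $\mu_v(\cC_{\un,v})^{1/d_v}=|\Delta_\un|_v$ if $v\notin E$.
\end{itemize}
\end{theorem}

The first assertion follows from \eqref{eq:int1} and \eqref{eq:int2} at
the Archimedean places, and it is checked at the other places in
section \ref{sec:estultra}. We derive the rest from the next statement.

\subsection{Bounds for the coordinates}

\begin{theorem}
\label{thm:main}
The points $a_{\un-\ue_1},\dots,a_{\un-\ue_s}$ form a basis of $K^s$.
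Let $L_1,\dots,L_s$ be the dual basis of linear forms. For each place
$v$, each $x\in\cC_{\un,v}$ and each $k=1,\dots,s$, we have
\begin{itemize}
\item[(i)] $|L_k(x)|_v\le c_v'N$ and $|L_1(x)+\cdots+L_s(x)|_v\le c_v'$
 if $v\mid\infty$, where $c_v'>0$ depends only on $v$ and
 $\alpha_1,\dots,\alpha_s$;
\smallskip
\item[(ii)] $|L_k(x)|_v\le p^3N$ if $v\in E$ lies above a prime $p$;
\smallskip
\item[(iii)] $|L_k(x)|_v\le1$ if $v\notin E$.
\end{itemize}
\end{theorem}

\begin{proof}[Deduction of the volume estimates in Theorem \ref{thm:Roy}]
Let $B$ be the image of $\cC_{\un,v}$ under $(L_1,\dots,L_s)$. This map
has determinant $1/\Delta_\un$, so
\[
 \mu_v(\cC_{\un,v})^{1/d_v}=|\Delta_\un|_v\,\mu_v(B)^{1/d_v}.
\]
By the first assertion of Theorem \ref{thm:Roy}, $B$ contains
$\ue_1,\dots,\ue_s$.

If $v\nmid\infty$, then $B$ is an $\cO_v$-module and so it contains
$\cO_v^s$. It also lies in the polydisk of radius $p^3N$ if $v\in E$,
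and of radius $1$ otherwise. This gives (ii) and (iii).

If $v\mid\infty$, then $B$ is the unit ball of a norm on $K_v^s$ and so
it contains the set $|x_1|_v+\cdots+|x_s|_v\le1$. The measure of the
latter, $2^s/s!$ or $(2\pi)^s/(2s)!$, is at least $(s!)^{-d_v}$.
Replacing the last coordinate by the sum of all coordinates preserves
the measure and maps $B$ into a polydisk of radii
$c_v'N,\dots,c_v'N,c_v'$. Hence $\mu_v(B)^{1/d_v}\le(2c_v')^sN^{s-1}$,
which proves (i) with $N^{s-1}$ in place of $N^{2s-2}$.
\end{proof}

Recall that $\lambda\cC_\un$ is obtained by dilating the Archimedean
components of $\cC_\un$ by $\lambda$, and that $\lambda_i(\cC_\un)$ is
the least $\lambda>0$ for which it contains $i$ linearly independent
points of $K^s$.

\begin{cor}
\label{cor}
Put $g=\sum_{v\in E}d_v/d$. There is a constant $c>0$, independent of
$\un$, such that
$cN^{-g}\le\lambda_1(\cC_\un)\le\cdots\le\lambda_s(\cC_\un)\le1$.
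\end{cor}

\begin{proof}
The last inequality holds because $\cC_\un$ contains a basis of $K^s$.
If $\lambda\cC_\un$ contains a non-zero $x\in K^s$, then some $L_k(x)$
is a non-zero element of $K$, and the product formula gives
\[
 1=\prod_v|L_k(x)|_v^{d_v}
 \le\prod_{v\mid\infty}(\lambda c_v'N)^{d_v}
    \prod_{v\in E,\ v\mid p}(p^3N)^{d_v}
 =(c^{-1}\lambda N^g)^d
\]
with $c$ independent of $\un$.
\end{proof}

For $s\ge2$, this improves on the exponent $s-2+sg$ of
\cite[Corollary 2.4]{Ro2019}.

Here is the plan of the proof of Theorem \ref{thm:main}. In section
\ref{sec:dual}, we express $L_k(x)$ as a sum of residues weighted by
the coordinates of $x$. At an Archimedean place, the conditions defining
$\cC_{\un,v}$ allow us to interpolate the numbers $x_ie^{-\alpha_i}$ by
a function on $\bC$ whose gradient is controlled by $|f|$. Green's
formula then turns the sum of residues into an area integral in which
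$f$ cancels (section \ref{sec:arch}). At an ultrametric place of $E$,
we split $x$ into at most $s$ pieces, each of which follows a single
exponential on a disk (section \ref{sec:ultra}).

A common translation of the $\alpha_i$ changes neither the points
$a_\um$ nor the sets $\cC_{\un,v}$. We may therefore assume, when
convenient, that a given $\alpha_j$ is $0$. Once a place $v$ is fixed,
we write $|\ |$ for $|\ |_v$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ultrametric estimates}
\label{sec:estultra}

Let $v$ lie above a prime $p$, and let $\delta=p^{-1/(p-1)}\ge1/p$. By
Legendre's formula, $|r!|=\delta^{r-S(r)}$ where $S(r)$ is the sum of
the digits of $r$ in base $p$. Since $S(r)\le(p-1)(1+\log_pr)$ for
$r\ge1$, we get
\begin{equation}
\label{eq:fact}
 |r!|\ge\delta^r\quad(r\ge0)
 \et
 |r!|\le pN\delta^r\quad(0\le r\le N).
\end{equation}
For $\rho>0$, define
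\[
 M_i(\rho)=\prod_{k=1}^s\max\{|\alpha_i-\alpha_k|,\rho\}^{n_k}.
\]
This is a non-decreasing function of $\rho$, and $M_i(\rho)=M_j(\rho)$
whenever $|\alpha_i-\alpha_j|\le\rho$. For $v\in E$, the conditions
defining $\cC_{\un,v}$ become
\begin{align}
\label{eq:U1}
 |x_i|&\le p^3NM_i(\delta),\\
\label{eq:U2}
 |x_ie^{\alpha_j-\alpha_i}-x_j|&\le p^3NM_i(|\alpha_i-\alpha_j|)
 \qquad\text{if }0<|\alpha_i-\alpha_j|<\delta.
\end{align}
Condition \eqref{eq:U2} is symmetric in $i$ and $j$, because $|e^z|=1$
when $|z|<\delta$.

\begin{proposition}
\label{prop:contains}
For $\ell=1,\dots,s$, the point $a_{\un-\ue_\ell}$ belongs to
$\cC_{\un,v}$.
\end{proposition}

\begin{proof}
Fix $i$, put $P=P_{\un-\ue_\ell}$, and write
$f_{\un-\ue_\ell}(\alpha_i+t)=\sum_{r<N}b_rt^r$. Then
$P(\alpha_i+t)=\sum_{r<N}r!\,b_r\sum_{q\le r}t^q/q!$, and so
\begin{equation}
\label{eq:tail}
 P(\alpha_i)=\sum_{r<N}r!\,b_r
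 \et
 P(\alpha_i)e^t-P(\alpha_i+t)=\sum_{r<N}r!\,b_r\sum_{q>r}\frac{t^q}{q!}.
\end{equation}
If $v\notin E$, the $b_r$ lie in $\cO_v$ and vanish for $r<n_i-1$. Thus
$|P(\alpha_i)|\le|(n_i-1)!|$.

Suppose that $v\in E$. Expanding the product that defines
$f_{\un-\ue_\ell}(\alpha_i+t)$, we see that
$|b_r|\rho^r\le M_i(\rho)/\rho$ for every $\rho>0$. With $\rho=\delta$,
the estimates \eqref{eq:fact} give
$|P(\alpha_i)|\le pN\delta^{-1}M_i(\delta)$. If $t=\alpha_j-\alpha_i$
has absolute value $\rho$ with $0<\rho<\delta$, they show that the second
sum in \eqref{eq:tail} has absolute value at most
\[
 \max_{r<N}\ pN\delta^r|b_r|(\rho/\delta)^{r+1}
 \le pN\delta^{-1}M_i(\rho).
\]
As $\delta^{-1}\le p$, both \eqref{eq:U1} and \eqref{eq:U2} hold.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The dual basis}
\label{sec:dual}

The following form of Mahler's duality proves the first assertion of
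Theorem \ref{thm:main} and identifies the $L_k$. The residue at
$\alpha_i$ is taken in the field of formal Laurent series
$K((z-\alpha_i))$, so it belongs to $K$.

\begin{proposition}
\label{prop:dual}
The linear forms
\begin{equation}
\label{eq:L}
 L_k(x)=n_k\sum_{i=1}^sx_i\Res_{z=\alpha_i}
   \frac{e^{z-\alpha_i}}{f_{\un+\ue_k}(z)}
 \qquad(1\le k\le s)
\end{equation}
satisfy $L_k(a_{\un-\ue_\ell})=1$ if $k=\ell$, and
$L_k(a_{\un-\ue_\ell})=0$ otherwise.
\end{proposition}

\begin{proof}
Put $P=P_{\un-\ue_\ell}$ and $S_i(z)=P(\alpha_i)e^{z-\alpha_i}-P(z)$.
The residues of $P/f_{\un+\ue_k}$ add up to zero, since its numerator
has degree $N-1$ and its denominator has degree $N+1$. Therefore
\[
 L_k(a_{\un-\ue_\ell})
 =n_k\sum_{i=1}^s\Res_{z=\alpha_i}\frac{S_i(z)}{f_{\un+\ue_k}(z)}.
\]
We have $S_i(\alpha_i)=0$ and $S_i'-S_i=f_{\un-\ue_\ell}$. So, at
$\alpha_i$, the series $S_i$ has the same leading term as
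$\int_{\alpha_i}^zf_{\un-\ue_\ell}$. Its order is $n_i+1$ if $i\ne\ell$.
If $i=\ell$, its order is $n_i$ and its leading term is that of $f/n_i$.
Consequently $S_i/f_{\un+\ue_k}$ has no pole at $\alpha_i$ unless
$i=k=\ell$, in which case it has a simple pole with residue $1/n_k$.
\end{proof}

We also need the usual expansion of a divided difference, over any
completion $K_v$.

\begin{lemma}
\label{lem:dd}
Let $G(z)=(z-\beta_1)\cdots(z-\beta_\nu)$ with $\nu\ge1$, and let
$\psi(z)=\sum_q\psi_qz^q$ converge in a disk $|z|<\rho$ containing
$\beta_1,\dots,\beta_\nu$. The residues of $\psi/G$ at the distinct
roots of $G$ add up to
\[
 \sum_{q\ge0}\psi_{q+\nu-1}\,\sigma_q,
\]
where $\sigma_q$ is the sum of the $\binom{q+\nu-1}{q}$ monomials of
degree $q$ in $\beta_1,\dots,\beta_\nu$.
\end{lemma}

\begin{proof}
For $\psi=z^j$, the sum of the residues is the coefficient of $1/z$ in
the expansion $z^j/G=\sum_{q\ge0}\sigma_qz^{j-\nu-q}$ at infinity. The
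general case follows term by term, as each residue is a fixed linear
combination of finitely many values $\psi^{(r)}(\beta_i)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Archimedean components}
\label{sec:arch}

Let $v\mid\infty$ and assume that $\alpha_1=0$. Put $R=R_v+1$, let $D$
be the disk $|z|\le2R$ of $\bC$, and write $|h|_D$ for the maximum of
$|h|$ on $D$. We equip $\bC^s$ with the maximum norm $\|\ \|$ and define
$\Phi\colon\bC\to\bC^s$ by
\[
 \Phi(z)=\big(P_{\un-\ue_1}(z)e^{-z},\dots,P_{\un-\ue_s}(z)e^{-z}\big).
\]
By \eqref{eq:diff}, we have
\begin{equation}
\label{eq:Phi}
 \|\Phi'(z)\|=|e^{-z}|\max_k|f_{\un-\ue_k}(z)|
 \le|f(z)e^{-z}|\sum_{k=1}^s\frac1{|z-\alpha_k|}.
\end{equation}
Moreover, for $x\in\cC_{\un,v}$, the numbers $y_i=x_ie^{-\alpha_i}$
satisfy
\begin{equation}
\label{eq:lip}
 |y_1|\le e^R(N-1)!
 \et
 |y_i-y_j|\le\|\Phi(\alpha_i)-\Phi(\alpha_j)\|.
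\end{equation}
The last inequality is a Lipschitz condition, and the next lemma
exploits it.

\begin{lemma}
\label{lem:Green}
Let $t_1,\dots,t_s\in\bR$ satisfy $t_1=0$ and
$|t_i-t_j|\le\|\Phi(\alpha_i)-\Phi(\alpha_j)\|$ for all $i,j$. Then, for
every $h\in\bC[z]$,
\[
 \Big|\sum_{i=1}^st_i\Res_{z=\alpha_i}\frac{h(z)e^z}{f(z)}\Big|
 \le c_1|h|_D
 \qquad\text{where}\quad c_1=R(3s+4e^{4R}).
\]
\end{lemma}

\begin{proof}
The function $\varphi(w)=\min_i\big(t_i+\|w-\Phi(\alpha_i)\|\big)$ is
$1$-Lipschitz on $\bC^s$ and takes the value $t_i$ at $\Phi(\alpha_i)$.
By convolution and subtraction of a constant, it is a uniform limit of
smooth $1$-Lipschitz functions vanishing at $\Phi(\alpha_1)$. Since the
required inequality passes to the limit in $(t_1,\dots,t_s)$, we may
assume that $t_i=\varphi(\Phi(\alpha_i))$ with $\varphi$ smooth and
$1$-Lipschitz.

Put $u=\varphi\circ\Phi$ and $H=he^z/f$. Then $u\colon\bC\to\bR$ is
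smooth, with $u(\alpha_i)=t_i$ and $|\nabla u|\le\|\Phi'\|$. As $\Phi'$
vanishes to order $n_i-1$ at $\alpha_i$, we have
$u(z)-t_i=O(|z-\alpha_i|^{n_i})$, so $(u-t_i)H$ is bounded near
$\alpha_i$. We apply Green's formula to the form $uH\,dz$ on $D$ with
small disks around the $\alpha_i$ removed. As these disks shrink, we
obtain
\begin{equation}
\label{eq:Green}
 \sum_{i=1}^st_i\Res_{z=\alpha_i}H
 =\frac1{2\pi\sqrt{-1}}\int_{\partial D}uH\,dz
  -\frac1\pi\iint_D\frac{\partial u}{\partial\bar z}\,H\,dA,
\end{equation}
where $dA$ is the area element. The last integral converges absolutely
because, by \eqref{eq:Phi}, the factor $fe^{-z}$ cancels:
\[
 \Big|\frac{\partial u}{\partial\bar z}\,H\Big|
 =\frac12|\nabla u|\,|H|
 \le\frac{|h|_D}2\sum_{k=1}^s\frac1{|z-\alpha_k|}.
\]
Since $D$ lies in the disk of radius $3R$ about $\alpha_k$, the integral
of $|z-\alpha_k|^{-1}$ over $D$ is at most $6\pi R$. So the last term of
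\eqref{eq:Green} has absolute value at most $3sR|h|_D$.

For the boundary term, let $z\in\partial D$ and let $w$ lie on the
segment $[0,z]$. For each $k$, we have $|\alpha_k|\le R\le|z-\alpha_k|$,
and so $|w-\alpha_k|\le|z-\alpha_k|$ by convexity. This yields
$\|\Phi'(w)\|\le e^{2R}|f(z)|/R$. As $u(0)=0$, it follows that
$|u(z)|\le2e^{2R}|f(z)|$. Hence $|uH|\le2e^{4R}|h|_D$ on $\partial D$,
and the boundary term has absolute value at most $4Re^{4R}|h|_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
We first remove the extra pole in \eqref{eq:L}. Let $Q_k$ be the
polynomial of degree $s-1$ equal to $1$ at $\alpha_k$ and to $0$ at the
other $\alpha_j$, and form the polynomial
\[
 h_k(z)=Q_k(z)+Q_k'(z)
   -\sum_{j=1}^sn_j\frac{Q_k(z)-Q_k(\alpha_j)}{z-\alpha_j}.
\]
The mean value inequality gives $|h_k|_D\le|Q_k|_D+2N|Q_k'|_D$. Since
$\sum_kQ_k=1$, we also have $\sum_kh_k=1$. Finally, from
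$f'/f=\sum_jn_j/(z-\alpha_j)$, we get
\[
 \Big(\frac{Q_ke^z}{f}\Big)'
 =\frac{h_ke^z}{f}-\frac{n_ke^z}{f_{\un+\ue_k}},
\]
so the two fractions on the right have the same residues.

Let $x\in\cC_{\un,v}$ and $y_i=x_ie^{-\alpha_i}$. Upon writing
$y_i=y_1+(y_i-y_1)$, formula \eqref{eq:L} becomes
\begin{equation}
\label{eq:split}
 L_k(x)=n_ky_1\sum_{i=1}^s\Res_{z=\alpha_i}\frac{e^z}{f_{\un+\ue_k}}
  +\sum_{i=1}^s(y_i-y_1)\Res_{z=\alpha_i}\frac{h_ke^z}{f}.
\end{equation}
By \eqref{eq:lip} and Lemma \ref{lem:dd} with $\nu=N+1$, the first term
on the right has absolute value at most
\[
 n_ke^R(N-1)!\sum_{q\ge0}\binom{q+N}{q}\frac{R^q}{(q+N)!}
 =\frac{n_k}Ne^{2R}.
\]
Lemma \ref{lem:Green} applies to the real parts and to the imaginary
parts of the numbers $y_i-y_1$. Thus $|L_k(x)|\le e^{2R}+2c_1|h_k|_D$.
If instead we sum \eqref{eq:split} over $k$ and apply the lemma with
$h=\sum_kh_k=1$, we find that $|\sum_kL_k(x)|\le e^{2R}+2c_1$. Since
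$|Q_k|_D\ge1$, both required estimates hold with
\[
 c_v'=e^{2R}+2c_1\max_k\big(|Q_k|_D+2|Q_k'|_D\big).
 \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The ultrametric components}
\label{sec:ultra}

Let $v$ lie above a prime $p$, with the notation of section
\ref{sec:estultra}. We fix $k$ and write $\um=\un+\ue_k$.

\begin{lemma}
\label{lem:disk}
Suppose that $v\in E$. Let $1\le j\le s$, let $0<\rho\le\delta$, and let
$I$ be the set of indices $i$ with $|\alpha_i-\alpha_j|<\rho$. Define
$\xi\in K_v^s$ by $\xi_i=e^{\alpha_i-\alpha_j}$ for $i\in I$, and
$\xi_i=0$ for $i\notin I$. If $t\in K_v$ satisfies
$|t|\le p^3NM_j(\rho)$, then
\[
 t\xi\in\cC_{\un,v}\et|L_k(t\xi)|\le p^3N.
\]
\end{lemma}

\begin{proof}
For $i\in I$, we have $|t\xi_i|=|t|\le p^3NM_i(\rho)$. So $t\xi$
satisfies \eqref{eq:U1}. The left side of \eqref{eq:U2} vanishes at
$t\xi$ unless exactly one of the two indices involved belongs to $I$. In
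that case it equals $|t|$, while the two points are at distance at least
$\rho$. So \eqref{eq:U2} holds as well.

It remains to show that $|L_k(\xi)|\le1/M_j(\rho)$. We may assume that
$\alpha_j=0$. Then, by \eqref{eq:L}, $L_k(\xi)/n_k$ is the sum of the
residues of $\psi/G$ at the roots of $G$, where
\[
 G(z)=\prod_{i\in I}(z-\alpha_i)^{m_i}
 \et
 \psi(z)=e^z\prod_{i\notin I}(z-\alpha_i)^{-m_i}.
\]
In the series $e^z$, and in $(1-z/\alpha_i)^{-1}$ for $i\notin I$, the
coefficient of $z^q$ has absolute value at most $\rho^{-q}$. Thus, in the
notation of Lemma \ref{lem:dd}, we have
$|\psi_q|\le\rho^{-q}\prod_{i\notin I}|\alpha_i|^{-m_i}$ and
$|\sigma_q|\le\rho^q$. That lemma gives
\[
 |L_k(\xi)|
 \le\rho^{1-\deg G}\prod_{i\notin I}|\alpha_i|^{-m_i}
 =\frac{\rho}{\max\{|\alpha_k|,\rho\}\,M_j(\rho)}
 \le\frac1{M_j(\rho)}.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
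Let $x$ be a non-zero point of $\cC_{\un,v}$, let $j$ be the first index
with $x_j\ne0$, and put
\[
 \rho=\min\{\delta,|\alpha_1-\alpha_j|,\dots,|\alpha_{j-1}-\alpha_j|\}.
\]
Then $|x_j|\le p^3NM_j(\rho)$. This is \eqref{eq:U1} if $\rho=\delta$,
and otherwise it is \eqref{eq:U2} for an index $i<j$ with
$|\alpha_i-\alpha_j|=\rho$. So Lemma \ref{lem:disk} applies with $t=x_j$.
The set $I$ contains $j$ and no smaller index, so $x-x_j\xi$ is a point
of the module $\cC_{\un,v}$ whose first $j$ coordinates vanish. After at
most $s$ such steps, $x$ is written as a sum of points at which
$|L_k|\le p^3N$. The ultrametric inequality gives $|L_k(x)|\le p^3N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
The residue at $\alpha_i$ in \eqref{eq:L} is the coefficient of
$t^{m_i-1}$ in
\[
 e^t\prod_{j\ne i}(t+\alpha_i-\alpha_j)^{-m_j}.
\]
As $v\notin E$, the product over $j$ belongs to $\cO_v[[t]]$. So this
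residue has absolute value at most $1/|(m_i-1)!|$. Since $(m_i-1)!$
divides $n_k(n_i-1)!$, and since $|x_i|\le|(n_i-1)!|$ for
$x\in\cC_{\un,v}$, every term of $L_k(x)$ belongs to $\cO_v$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}, and with it that of
Theorem \ref{thm:Roy}.

\end{document}
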